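\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\hk}{\hat\kappa}

\newtheorem{thh}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Spectral Stability of Strong Shock Profiles for Radiating Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Euler equations of a perfect gas coupled to a diffusion equation
for the radiative energy. This model has shock profiles of every strength, but only
the weak ones were known to be stable. We prove that strong profiles, which contain
a subshock and a Zel'dovich spike, are spectrally stable when the adiabatic constant
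is close enough to $1$. The condition on the adiabatic constant is uniform: it covers
at once all Mach numbers above any given $M_0>1$, and all intensities of the radiation.
\end{abstract}

\section{Introduction and main result}

A hot inviscid gas that exchanges energy with photons is commonly described, in one
space dimension, by the system:
\begin{equation}
\label{sys}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0\,,\\
\partial_t(\rho u)+\partial_x(\rho u^2+p)=0\,,\\
\partial_t(\rho E)+\partial_x(\rho E u+pu+q)=0\,,\\
\partial_x q=\beta\,\theta^4-n\,,\qquad \partial_x n=-q\,.
\end{cases}
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature of the gas, while $n$
and $q$ are the energy and the flux of the radiation. The gas is perfect:
$p=\rho\theta$ and $E=\theta/(\gamma-1)+u^2/2$, with $\gamma>1$. The gas constant and
the absorption length have been scaled out, and $\beta>0$ is arbitrary.

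A shock profile is a traveling wave of \eqref{sys} whose end states
$(\rho_\pm,u_\pm,\theta_\pm)$ form a Lax shock of the Euler equations. By symmetry it
is enough to consider standing $1$-shocks, for which the gas flows from left to right.
The Mach number of the shock is $M=u_-/\sqrt{\gamma\theta_-}>1$. The formal theory of
these waves is classical, see \cite{HB,ZR}. Lin, Coulombel and Goudon \cite{LCG1}
constructed smooth profiles for weak shocks (see \cite{LMS} for general systems), and
left open the questions of strong shocks and of stability. Strong profiles were then
obtained in \cite{CGLL}, and the existence problem was closed by Mascia
\cite[Theorems 1.1 and 1.2]{Mas}, whose result we shall use:
\begin{quote}
\emph{Every Lax shock has a profile, unique up to translation. Its density and velocity
are monotone, and it has at most one discontinuity, which is a Lax shock. The
discontinuity is present if $\gamma<2$ and $u_--u_+\ge(\gamma-1)(u_-+u_+)/\gamma$.}
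\end{quote}
A strong profile thus has three parts. The incoming gas is heated in a \emph{precursor},
it crosses a \emph{subshock} where the temperature overshoots $\theta_+$ (the Zel'dovich
spike), and it cools down in a \emph{relaxation zone}.

Much less is known about stability. For the scalar caricature of \eqref{sys}, which is
an $L^1$ contraction, the theory is well developed and includes discontinuous waves, see
\cite{KN,Ser,LMNPZ,Ohn}. For the system itself, stability has been proved under zero
mass perturbations in \cite{LCG2}, under general perturbations in \cite{NPZ}, and within
composite waves in \cite{FRX} and, very recently, in \cite{CE}. All these results concern
weak shocks, whose profile is smooth and monotone. To our knowledge, no profile of
\eqref{sys} with a subshock or a spike was known to be stable, even spectrally. At large
amplitude, spectral stability is the hypothesis that the general theories leave to be
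checked. We refer to \cite{HLZ,Hum} for this problem in the case of the Navier--Stokes
equations.

Let us formulate it. We write $U=(\rho,\rho u,\rho E)$, we let $A(x)$ be the Jacobian
matrix of the Euler flux along the profile, and we set $b=4\beta\theta^3$. The subshock
is located at $x=0$, and $[\,\cdot\,]$ denotes the jump there. Following \cite{Maj,YZ},
we linearize in the frame of the perturbed subshock. A perturbation
$e^{\lambda t}(\dot U,\dot q,\dot n)$, for which the subshock moves with the velocity
$\sigma e^{\lambda t}$, solves:
\begin{equation}
\label{eig}
\begin{cases}
\lambda\dot U+(A\dot U+\dot q\,e_3)'=\sigma\,U'\,,\quad
\dot q'=b\,\dot\theta-\dot n\,,\quad \dot n'=-\dot q\,, & x\ne0\,,\\
[A\dot U]=\sigma\,[U]\,,\quad [\dot q]=[\dot n]=0\,,
\end{cases}
\end{equation}
where $e_3=(0,0,1)$. Translations of the profile are factored out in this formulation.
The profile is said to be \emph{spectrally stable} if the following two properties hold:
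\begin{itemize}
\item[(S1)] For $\re\lambda\ge0$, $\lambda\neq0$, the only solution of \eqref{eig} with
$\dot U,\dot q,\dot n\in L^2(\R)$ and $\sigma\in\C$ is zero.
\item[(S2)] For $\lambda=0$, zero is the only solution of \eqref{eig} that vanishes at
$-\infty$ and converges at $+\infty$, with $\dot q(+\infty)=0$ and $\dot U(+\infty)$ in
the sum of the eigenspaces of $A(+\infty)$ with positive eigenvalues.
\end{itemize}
This is the usual condition on the Evans--Lopatinskii determinant: its only zero in the
closed right half-plane is the simple zero at the origin due to translations.

\begin{thh}
\label{main}
Let $M_0>1$. There exists $\gamma_0>1$, that depends only on $M_0$, such that for all
$\gamma\in(1,\gamma_0]$, all $\beta>0$ and all upstream states, every shock profile of
\eqref{sys} with Mach number $M\ge M_0$ is spectrally stable.
\end{thh}

Gases with $\gamma$ close to $1$ are a classical setting for large amplitude problems, see
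\cite{NS,KM}. In these works the product of $\gamma-1$ and of the strength of the waves is
small, so the flow is nearly isothermal. There is no such restriction here. For one fixed
$\gamma$, Theorem \ref{main} includes arbitrarily large ratios $\theta_+/\theta_-$ and
precursors of arbitrarily large optical thickness. It covers the whole range from
subcritical shocks to supercritical ones, in which the precursor brings the gas almost
to its final temperature. These profiles are not small perturbations of the Euler shock.

Let us also say what is not proved. The constant $\gamma_0$ is not explicit, so the
theorem does not decide the cases $\gamma=7/5$ and $\gamma=5/3$. The stability is
spectral and one-dimensional. The Mach numbers left out form an interval that shrinks to
$\{1\}$ as $\gamma\to1$, but we have no uniform result inside this interval.

An unstable mode would have to sustain itself through a loop. The motion of the subshock
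modulates the radiation, the radiation heats the gas on both sides, and the heated gas
sends sound back to the subshock. The exchange of heat is of order one, but it is governed
by a system that preserves positivity, as the scalar model does. The conversion of heat
into sound is weak. We show that the gain of the loop is $O((\gamma-1)^{1/4})$, uniformly
in $M$, $\beta$ and $\lambda$. In Section \ref{sec2} we deduce Theorem \ref{main} from
three estimates. The first one concerns the precursor and is proved in Section
\ref{sec3}. The other two concern the relaxation zone and are proved in Section
\ref{sec4}.

\section{Spectral stability of shock profiles}
\label{sec2}

We first collect some bounds on the profile. We then transform the eigenvalue problem,
state the three estimates, and prove Theorem \ref{main}. We use the notation
\[
\eps=\frac{\gamma-1}{\gamma+1}\,,\qquad c=\frac1{\gamma-1}=\frac{1-\eps}{2\eps}\,.
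\]
It is always assumed that $M\ge M_0$, and that $\eps$ is small in terms of $M_0$. The
constants denoted by $C$, or implied in $\lesssim$, $\approx$, $O(\cdot)$, depend only on
$M_0$. They never depend on $\eps,\beta,M,\lambda$.

\subsection{The structure of strong profiles}

A change of units, which only modifies $\beta$, makes the fluxes of mass and momentum
equal to $1$. With $v=1/\rho$, the profile then satisfies:
\begin{equation}
\label{prof}
u=v\,,\quad p=1-v\,,\quad \theta=pv\,,\quad q=\frac{(v-v_-)(v-v_+)}{2\eps}\,,\quad
v_-+v_+=1+\eps\,.
\end{equation}
We have $M_0^2/(1+M_0^2)\le v_-<1$. Hence the subshock is present, $v$ is decreasing,
and $q<0$. The values $v_l,v_r$ of $v$ at $0^-,0^+$ satisfy $v_l+v_r=1+\eps$ and $v_l>v_r$.
We set
\[
B=\beta\theta^4\,,\qquad d=v-p\,,\qquad c_e=c-p/d\,,\qquad I^\pm=n\pm q\,,
\]
so that $\theta'=-d\,v'$, $q'=-c_e\theta'$ and $\pm(I^\pm)'=B-I^\pm$. The last relation
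shows that $I^+(x)$ is an average of $B$ over $(-\infty,x)$, and $I^-(x)$ an average of $B$
over $(x,+\infty)$. The profile will be measured with the parameters
\[
s=v_+>\eps\,,\qquad \kappa_+=b_+/c\,,\qquad L=1+\kappa_+\,,\qquad \hk=\kappa_+/L\,.
\]
Both $s/\eps\in(1,+\infty)$ and $\kappa_+\in(0,+\infty)$ must be allowed to approach the
ends of their ranges.

\begin{lemm}
\label{lprof}
\begin{itemize}
\item[(i)] One has $v_--\eps<v<v_-$ for $x<0$, and $s<v<s+\eps$ for $x>0$. In particular
$|d|\approx1$ and $c_e=c\,(1+O(\eps))$. For $x<0$, $\theta$ increases and
$\theta-\theta_-\le\eps$. For $x>0$, $\theta$ decreases, $\theta\approx s$, and
$0<I^\pm\le B$.
\item[(ii)] For $x<0$, let $\kappa=b/c_e$, $\ell=1/(1+\kappa)$ and $m_0=q'/q$. Then
\[
m_0'=1-\kappa m_0-m_0^2\,,\quad \ell\le m_0\le\min(1,C\ell)\,,\quad
\theta'\le(1+C\eps)\,m_0\,(\theta-\theta_-)\,,\quad 0\le\kappa'\lesssim\ell\kappa\,.
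\]
\item[(iii)] One has $|q(0)|\lesssim\hk$, $\theta_l\gtrsim\hk s$ and $\ell(0)\approx1/L$.
\item[(iv)] There is $r_0\in(0,1/2]$, depending only on $M_0$, such that for $x>0$:
\[
L|q|+|q'|+c|\theta'|+c|v'|\lesssim\hk\,\omega\,,\qquad \omega(x):=L\,e^{-r_0Lx}\,.
\]
\end{itemize}
\end{lemm}

\begin{proof}
(i) For $x<0$ we have $v>(1+\eps)/2$, so $B-n=q'\le0$. Since $n$ increases to $B_+$, this
gives $\theta_l<\theta_+$, that is $v_l>1-v_+=v_--\eps$. Thus $v_r<s+\eps$. The other
assertions follow at once.

(ii) The Riccati equation is a rewriting of $q''+\kappa q'-q=0$, and $\kappa$ is
increasing. Let $r(\kappa)\in[\ell,1]$ be the positive root of $r^2+\kappa r=1$. If
$m_0(x)>r(\kappa(-\infty))$, then $m_0$ blows up to the left of $x$. If
$m_0(x)<r(\kappa(x))$, then $m_0$ becomes negative to the left of $x$. Both are
impossible. The bound on $\theta'$ follows from $|q|\le c(\theta-\theta_-)$, and it gives
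$\kappa'\le Cm_0\kappa$. Therefore $y=\kappa m_0$ satisfies $y\le\kappa$,
$y'\le\kappa(1-y)+Cy$ and $\limsup_{-\infty}y\le1$. It cannot exceed $\max(2,2C)$, whence
$m_0\lesssim\ell$.

(iii) The identity $2|q|=I^--I^+$ yields
$B_+-B_l\le2|q(0)|\le B_r-B_-\lesssim\eps b_+$, and we also know that
$|q(0)|\le c\min(\eps,\theta_l)$. This proves the first bound. Moreover, either
$\theta_l\ge\theta_+/2$ or $B_+\lesssim c\theta_l$, which proves the second. The third
follows, since $\theta_l\le\theta_+$.

(iv) The function $y=-q'/q\ge0$ solves $y'=y^2-(b/c_e)y-1$ on $(0,+\infty)$, with
$b/c_e\approx\kappa_+$. As in (ii), it stays between the extreme values of the positive
root of the right-hand side. Hence $y\approx L$, and we conclude with (iii).
\end{proof}

\subsection{Reduction of the eigenvalue problem}

Let $f_1,f_2$ be the first two components of $A\dot U$, that is, the perturbations of
$\rho u$ and of $\rho u^2+p$. From \eqref{prof} we get, on both sides of the subshock:
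\begin{equation}
\label{alg}
\dot u+\dot p=f_2-vf_1\,,\qquad
c\dot\theta+p\dot u=c_e\dot\theta-\frac\theta d\,(f_1-f_2)\,,\qquad
f_2=2\dot u+\frac{\dot p-\dot\theta}p\,.
\end{equation}
The jump conditions in \eqref{eig} say that $f_2$ and $J:=f_1-\sigma\rho$ have the same
values at $0^-$ and $0^+$, and that the energy is conserved. From now on $J$ denotes this
common value. We obtain:
\begin{equation}
\label{RH}
[\dot u+\dot p]=(v_l-v_r)\,J\,,\qquad
[c\dot\theta+p\dot u+v(\dot u+\dot p)]=-J\,[E]\,,\qquad [E]=O(1)\,.
\end{equation}

\underline{Proof of (S2)}: when $\lambda=0$, \eqref{eig} integrates to
$A\dot U+\dot q\,e_3=\sigma(U-U_-)$. The left eigenvector of $A(+\infty)$ with negative
eigenvalue is the form $dp-\rho\sqrt{\gamma\theta}\,du$. It is positive on $U_+-U_-$,
because this vector has a zero second component and positive first and third components.
Thus $\sigma=0$ and $f_1=f_2=0$. It follows that $\dot q=-c_e\dot\theta$, and that
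$\dot n''+(b/c_e)\dot n'-\dot n=0$ with $\dot n(\pm\infty)=0$. On each side $\dot n$ is
then a multiple of $n'$. The two multiples agree because $[\dot n]=0$, and they vanish
because $[\dot q]=0$ while $[q']=B_r-B_l\neq0$.

\medskip

In the rest of the paper, $\re\lambda\ge0$, $\lambda\neq0$, and we consider a solution of
\eqref{eig} in $L^2$. Since it solves a linear ODE with bounded coefficients on each side,
it tends to zero at $\pm\infty$. For $x>0$ it is better to compare the two flows at equal
mass behind the subshock, and we put a hat on the corresponding perturbations. They have
the same traces at $0^+$ as the dotted ones, and they decay in the same way. With
\[
T=c\hat\theta\,,\qquad \nu=\hat v/v=\hat\theta/\theta-\hat p/p\,,
\]
they satisfy (see Appendix \ref{app}):
\begin{equation}
\label{lag}
\begin{cases}
\lambda\rho\,\hat v+(\hat v-\hat u)'=-Jv'\,,\\
\lambda\rho\,\hat u+(\hat u+\hat p)'=-Jv'\,,\\
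\lambda\rho\,T+T'+p\,\hat u'+\hat q'=-v'\hat p-cJ\theta'\,,\\
\hat q'=b\,\hat\theta-\hat n+q'\nu\,,\qquad \hat n'=-\hat q+n'\nu\,.
\end{cases}
\end{equation}
For a function $\varphi$ on $(0,+\infty)$, we define
$\|\varphi\|^2=|\varphi(0^+)|^2+\int_0^\infty\omega|\varphi|^2\,dx$. The size of the
acoustic part of the solution is measured by
\[
P=\|\hat p\|+s^{-1/2}\|\hat u\|\,,\qquad f=|f_1(0^-)|+|f_2(0^-)|\,,\qquad \cI=P+f\,.
\]
The relations \eqref{alg} and \eqref{RH} give:
\begin{equation}
\label{jump}
|J|+|\sigma|+\big|T(0^+)-(c_e\dot\theta)(0^-)\big|\lesssim\cI\,.
\end{equation}

\subsection{Absence of unstable modes}

We set $\tau_0=m_0/(1+m_0)\approx\ell$ and $R_0=1-2\tau_0\in[0,1)$. The first estimate says
that the precursor returns no more heat than it does at $\lambda=0$, and that it produces
little sound.

\begin{prop}
\label{p1}
There exist $m,t\in\C$ such that
\[
|1-m|\le R_0(0)\,|1+m|\,,\quad |t|\le\tau_0(0)\,|1+m|\,,\quad
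|m|\lesssim\min\big(1,L^{-1}+(|\lambda|/L)^{1/2}\big)\,,
\]
and such that the traces at $0^-$ satisfy:
\begin{equation}
\label{e1}
|\dot q+m\dot n|+|c_e\dot\theta-t\dot n|\lesssim\sqrt\eps\,\frac{|\dot n|}L+\hk|\sigma|\,,
\qquad f\lesssim\frac\eps{\sqrt{\hk s}}\Big(\frac{|\dot n|}L+\hk|\sigma|\Big)\,.
\end{equation}
If $\dot n(0)=\sigma=0$, then the solution vanishes for $x<0$.
\end{prop}

In Section \ref{sec4} we define a quantity $F$, which measures the thermal part of the
solution. It vanishes only if the solution is zero for $x>0$, and it satisfies
$F\ge\cI$ and $|\dot n(0)|\le L\sqrt{\hk}\,F$.

\begin{prop}
\label{p2}
One has $F^2\lesssim\cI^2+\eps^{-1}s^{3/2}P^2$.
\end{prop}

\begin{prop}
\label{p3}
One has $P\lesssim f+\eps\,s^{-3/4}F$.
\end{prop}

Let us admit these results. By \eqref{e1} and \eqref{jump}, $f\lesssim\eps s^{-1/2}F$.
Proposition \ref{p3} then gives $\cI\lesssim\eps s^{-3/4}F$. Since $s>\eps$, Proposition
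\ref{p2} yields
\[
F^2\lesssim(\eps^2s^{-3/2}+\eps)\,F^2\lesssim\sqrt\eps\,F^2\,.
\]
If $\eps$ is small enough, $F=0$. Thus $\sigma=\dot n(0)=0$, and the solution vanishes on
both sides. This proves (S1), and Theorem \ref{main}.

\section{The precursor}
\label{sec3}

In this section $x<0$, and we prove Proposition \ref{p1}. We first study the exchange of
heat alone, then the gas alone, and we finally couple them. We set
\[
\tilde\rho=c\rho/c_e\,,\quad \Lambda=\kappa+\lambda\tilde\rho\,,\quad
\mu=\ell+\min\big(1,(|\lambda|\ell)^{1/2}\big)\,,\quad \varpi=\min(|\lambda|,\ell)\,.
\]
Then $\tilde\rho\approx1$, $|\tilde\rho'|\lesssim\theta'\lesssim\ell$ and
$|\Lambda|\approx\kappa+|\lambda|$. The logarithmic derivatives of
$\kappa,\Lambda,\ell,\mu,\varpi$ are $O(\ell)$. We shall use the following fact, where
$(a,w)$ is either $(1/\ell,\ell\mu)$ or $(\mu,\varpi)$:
\begin{equation}
\label{fact}
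y'\le-a\,y/C+C\,a\,w\quad\Longrightarrow\quad y\lesssim w\,.
\end{equation}
It holds on any interval at whose left end $y\lesssim w$, and on $(-\infty,0)$ if $y$ is
bounded. Indeed, $a/\ell$ is nondecreasing. Where it exceeds a large constant, a multiple of
$w$ is a supersolution. To the left of this region, $w$ is comparable to a constant (namely
$1$, or $\min(|\lambda|,1)$), and a constant is a supersolution.

\subsection{An auxiliary Riccati system}

The system $T'+\Lambda T=\dot n$, $\dot n''=\dot n-\kappa T$ describes the transport of heat
in the absence of sound. The ratios $m=\dot n'/\dot n$ and $t=T/\dot n$ solve:
\begin{equation}
\label{ric}
m'=1-\kappa t-m^2\,,\qquad t'=1-(\Lambda+m)\,t\,.
\end{equation}
When $\lambda=0$, a solution is $m=t=m_0$.

\begin{lemm}
\label{lric}
The system \eqref{ric} has a solution on $(-\infty,0]$ such that:
\begin{gather}
|1-m|\le R_0|1+m|\,,\qquad |t|\le\tau_0|1+m|\,,\qquad |t|\le m_0\le\re m\,,\label{r1}\\
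|m|\approx\re m\approx\mu\,,\qquad |1-\Lambda t|\lesssim\ell\mu\,,\qquad
|m-m_0|+|t-m_0|\lesssim|\lambda|\,.\label{r2}
\end{gather}
If $\tilde m'=1-\kappa\tilde t-\tilde m(\tilde m+\psi)+g_1$ and
$\tilde t'=1-(\Lambda+\tilde m+\psi)\tilde t+g_2$, then $Y=|\tilde m-m|+|\tilde t-t|$ obeys:
\begin{equation}
\label{diff}
Y'\le-\re(\tilde m+\psi)\,Y+2|m|\,|\psi|+|g_1|+|g_2|\,.
\end{equation}
\end{lemm}

\begin{proof}
\underline{Step 1}: in the variables $R=(1-m)/(1+m)$ and $\tau=t/(1+m)$, \eqref{ric} reads
\[
R'=\kappa\tau(1+R)-2R\,,\qquad \tau'=\tfrac12(1+R)-(\Lambda+1)\tau+\kappa\tau^2\,.
\]
Hence $(|R|,|\tau|)$ is a subsolution of the same system with $\lambda=0$. This system is
cooperative, and $(R_0,\tau_0)$ solves it. The solution with $m=t=m_0$ at a point $x_0$
therefore exists on $[x_0,0]$ and satisfies the first two bounds in \eqref{r1}. The first
one places $m$ in the disc with diameter $[m_0,1/m_0]$. Then
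$|t|'\le1-(\kappa+m_0)|t|$, so $|t|\le m_0$. We let $x_0\to-\infty$ along a subsequence,
and obtain a bounded solution that satisfies \eqref{r1}.

\underline{Step 2}: the differences $y_1=\tilde m-m$ and $y_2=\tilde t-t$ solve
\[
y_1'=-\kappa y_2-(\tilde m+\psi+m)y_1-m\psi+g_1\,,\qquad
y_2'=-(\Lambda+\tilde m+\psi)y_2-ty_1-t\psi+g_2\,.
\]
This gives \eqref{diff}, because $|t|\le\re m$. We apply it with the solution $(m_0,m_0)$
of the system at $\lambda=0$ as a reference, and with $\psi=g_1=0$,
$g_2=-\lambda\tilde\rho t$. We get $Y'\le-m_0Y+C|\lambda|m_0$, whence the last bound in
\eqref{r2}.

\underline{Step 3}: the function $y=1-\Lambda t$ solves $y'=-(\Lambda+m)y+m-\Lambda't$. Since
$\kappa|t|\lesssim1$ and $|\lambda t|\lesssim1+|y|$, we have:
\begin{equation}
\label{ey}
|y|'\le-(\kappa+\re m)|y|+|m|+C\ell+C\theta'|y|\,.
\end{equation}
The last term is removed by the bounded integrating factor $e^{-C\theta}$. Let
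$S=1+\sup|m|/\mu$, which is finite. Then \eqref{fact} gives $|y|\lesssim S\ell\mu$.

Let $a_0$ be the principal square root of $\lambda\tilde\rho/(\Lambda+1)$. This ratio has
nonnegative real part, so $\re a_0\approx|a_0|\approx\min(1,(|\lambda|\ell)^{1/2})$. We compute
\[
m'+m^2=\lambda\tilde\rho t+y=a_0^2(1-y+t)+y=a_0^2+O(S\ell\mu)\,.
\]
For $a=a_0+K\ell$, with $K\ge1$, this gives
$(m-a)'+(m+a)(m-a)=O((K^2+S)\ell\mu)$, and $\re(m+a)\ge K\ell+\mu/C$. The logarithmic
derivative of $\ell\mu/(K\ell+\mu)$ is $O(\ell)$, uniformly in $K$. For large $K$ we deduce
\[
|m-a|\lesssim(K^2+S)\,\frac{\ell\mu}{K\ell+\mu}\le(K^2+S)\min(\mu/K,\ell)\,.
\]
Fixing $K$ large enough, we first obtain $S\lesssim1$, and then $|m-a_0|\lesssim\ell$.
Together with $\re m\ge\ell$, this proves \eqref{r2}.
\end{proof}

\subsection{An energy estimate for the gas}

We subtract $(\sigma/\lambda)(U',q',n')$ from the solution of \eqref{eig}. The result solves the
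differential equations in \eqref{eig} with $\sigma=0$, and it has the same $f_1,f_2$. Until
Step 4 of the next paragraph, dots refer to solutions of this homogeneous system. In the
unknown $X=(r,w,\vartheta)=(\dot\rho/\rho,\dot u,\dot\theta)$, and with
$\cD=\lambda+v\,\partial_x$, the equations of the gas are $\cL X=(0,0,v\dot n)$, where:
\begin{align*}
\cL_1X&=\cD r+w'-v'w/v\,,\\
\cL_2X&=\cD w+\theta r'+\vartheta'+v'(w-\vartheta/v)\,,\\
\cL_3X&=c\,\cD\vartheta+\theta w'+vb\,\vartheta+c\theta'(vr+w)+v'(\theta r+\vartheta)\,.
\end{align*}
The term $c\theta'vr$ is too large to be controlled by the usual entropy. We remove most of
it by a change of unknown.

\begin{lemm}
\label{lgas}
There are norms $|\cdot|_x$ on $\C^3$, with
\[
|r|+|w|+\frac{|\vartheta|}{\sqrt{\eps\theta}}\lesssim|X|_x\,,\qquad
|(r,w,0)|_x\lesssim\frac{|r|+|w|}{\sqrt\theta}\,,
\]
such that every solution of $\cL X=h$ on an interval $[x_0,x]$ satisfies:
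\[
\frac{|X(x)|_x}{\theta(x)^{1/8}}\lesssim\frac{|X(x_0)|_{x_0}}{\theta(x_0)^{1/8}}
+\int_{x_0}^x\frac{|h|_*}{\theta^{5/8}}\,,\qquad
|h|_*:=|h_1|+|h_2|+\frac{|h_3|}{\sqrt\theta}\,.
\]
\end{lemm}

\begin{proof}
Let $\delta\in(0,1/2)$, and let $\theta_1$ solve $\theta_1'+(b/c)\theta_1=(1-\delta)\theta'$,
$\theta_1(-\infty)=0$. Then $0\le\theta_1\le(1-\delta)(\theta-\theta_-)$. We set
\[
\theta_a=\theta-\theta_1\,,\qquad \theta_b=\theta_1+\theta/c\,,\qquad
\vartheta^\sharp=\vartheta+\theta_1r\,.
\]
The function $\theta_a$ increases, $\theta_a\ge\delta\theta$, $\theta_b\lesssim\eps$, and
$\theta_a+\theta_b=\gamma\theta$. We compute:
\begin{align*}
\cL_2X&=\cD w+\theta_ar'+(\vartheta^\sharp)'-\theta_1'r
+O(\theta')\big(|w|+|\vartheta^\sharp|+\theta|r|\big)\,,\\
\frac{\cL_3X}c+\theta_1\cL_1X&=\cD\vartheta^\sharp+\theta_bw'+\frac{vb}c\vartheta^\sharp
+\delta v\theta'r+O(\theta')\big(|w|+\eps|\vartheta^\sharp|+\eps\theta|r|\big)\,.
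\end{align*}
Let $Y=(r,w/\sqrt{\theta_a},\vartheta^\sharp/\sqrt{\theta_a\theta_b})$ and $|X|_x=|Y|$. The flux
\[
Q=v|Y|^2+2\re\big(\sqrt{\theta_a}\,Y_1\bar Y_2+\sqrt{\theta_b}\,Y_3\bar Y_2\big)
\]
is comparable to $|Y|^2$, uniformly in $\delta$, because $v^2-\gamma\theta\gtrsim1$. We multiply
$\cL_1X$ and the two expressions above by $2\bar r$, $2\bar w/\theta_a$ and
$2\bar\vartheta^\sharp/(\theta_a\theta_b)$, and take the real part of the sum. The terms that
contain $\re\lambda$ have a favorable sign. So do those that contain $\theta_a'$, since
$v^2>\theta_b$. Using $\theta_b'+2(b/c)\theta_b\ge\theta'/2$, we are left with:
\[
Q'\le-\frac{v\theta'}{2\theta_b}|Y_3|^2
+\frac{\theta'|Y_3|}{\sqrt{\theta_b}}\Big(\frac{2\delta|Y_1|}{\sqrt{\theta_a}}+C|Y_2|\Big)
+C_\delta\,\Gamma\,|Y|^2+C_\delta\frac{|h|_*}{\sqrt\theta}\,|Y|\,,
\]
where $\Gamma=\theta'+|\theta_1'|/\sqrt\theta$. By Young's inequality,
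\[
Q'\le\big(C\delta\,\theta'/\theta+C_\delta\Gamma\big)\,Q+C_\delta\,\theta^{-1/2}|h|_*\,Q^{1/2}\,.
\]
An integration by parts shows that $\int\theta_1'/\sqrt\theta\ge0$, so that
$\int(b/c)\theta_1/\sqrt\theta\le\int\theta'/\sqrt\theta\le2$. Hence $\int\Gamma\lesssim1$. We fix
$\delta$ such that $C\delta\le1/4$, and apply Gronwall's lemma. The bounds on $|\cdot|_x$
follow from its definition.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

\underline{Step 1}: the $L^2$ solutions of the homogeneous system on $(-\infty,0)$ form a line.
Indeed, the modes $e^{\xi x}$ of the limit system at $-\infty$ are given by the five roots of
\[
(1-\xi^2)\,\Sigma\,\big(c\Sigma^2-(c+1)\theta\xi^2\big)=vb\,\xi^2(\Sigma^2-\theta\xi^2)\,,\qquad
\Sigma=\lambda+v\xi\,.
\]
Clearly $\xi=0$ is not a root. A root $\xi=ik$, $k\in\R\setminus\{0\}$, would satisfy
$\Sigma^2+\theta k^2\ne0$ and
\[
c\Sigma+\frac{\theta k^2\Sigma}{\Sigma^2+\theta k^2}=-\frac{vb\,k^2}{1+k^2}\,,
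\]
whose left-hand side has nonnegative real part. So the number of roots with $\re\xi>0$ does not
depend on $\lambda$. As $\lambda\to+\infty$, two roots tend to $\pm1$, and the three others have
negative real part because the flow is supersonic. This number is thus $1$. It is therefore
enough to construct one nonzero decaying solution, and to estimate it.

\underline{Step 2}: let us fix $x_0<0$, and consider a solution on $[x_0,0]$. We let $T$ solve
$T'+\Lambda T=\dot n$, and we put $\theta_0=T/c_e$ and $\tilde X=X-\theta_0\,\mathbf e$, with
\[
\mathbf e=\Big(\frac1{vd},-\frac1d,1\Big)\ \text{ where }|\lambda|\le\ell\,,\qquad
\mathbf e=(0,0,1)\ \text{ where }|\lambda|>\ell\,.
\]
The first vector spans the set $\{f_1=f_2=0\}$. Since $\ell$ decreases, $\mathbf e$ jumps at most
once. The remainder solves $\cL\tilde X=h$, where, in the two regions respectively,
\begin{equation}
\label{eh}
h=-\lambda\theta_0\Big(\frac1{vd},-\frac1d,0\Big)\,,\qquad
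|h|_*\lesssim|\theta_0'|+\ell|\theta_0|\,.
\end{equation}
(For the second bound we use $c-c_e=O(\theta)$.) Next, the equation $\cL_3X=v\dot n$ can be written
\[
(c\vartheta+pw)'+\Lambda c_e\vartheta-\dot n=\mathcal R:=p'(f_2-vf_1)-c\theta'f_1\,.
\]
Hence $\tilde T=c_e\vartheta-T$ and $H=c\vartheta+pw-T$ satisfy $H'+\Lambda\tilde T=\mathcal R$. By
\eqref{alg}, $H=\tilde T-\theta(f_1-f_2)/d$. We introduce $\tilde q=\dot q+(\kappa/\Lambda)H$, and
find:
\[
\tilde q'=\kappa T-\dot n+(\kappa/\Lambda)\mathcal R+(\kappa/\Lambda)'H\,,\qquad
\dot n'=-\tilde q+(\kappa/\Lambda)H\,.
\]
As long as $\dot n\ne0$, the ratios $\tilde m=-\tilde q/\dot n$ and $\tilde t=T/\dot n$ solve the
perturbed system of Lemma \ref{lric}, with
\begin{equation}
\label{epsi}
\psi=\frac{\kappa H}{\Lambda\dot n}\,,\qquad
|g_1|\lesssim\frac{|\mathcal R|+\ell|H|}{|\dot n|}\,,\qquad g_2=0\,,\qquad
\frac{\dot n'}{\dot n}=\tilde m+\psi\,.
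\end{equation}
We choose the data at $x_0$ so that $\dot n=1$, $\tilde X=0$ and $(\tilde m,\tilde t)=(m,t)$.

\underline{Step 3}: assume that on an interval $[x_0,x_1]$ we have
\begin{equation}
\label{boot}
\dot n\ne0\,,\qquad |\tilde m-m|+|\tilde t-t|+|\psi|\le\eps^{1/4}\varpi\,.
\end{equation}
This is true for $x_1$ near $x_0$. Then $|\tilde t|\lesssim\ell$, and the logarithmic derivative of
$|\dot n|$ is at least $(1-C\eps^{1/4})\re m$. The function $T'/\dot n=1-\Lambda\tilde t$ satisfies
\eqref{ey} with $\tilde m+\psi$ in place of $m$, so it is $O(\ell\mu)$ by \eqref{fact}. Therefore
\eqref{eh} gives $|h|_*\lesssim\eps\varpi\mu|\dot n|$ in both regions. The jump of $\tilde X$, if any,
has norm $O(\eps\varpi|\dot n|/\sqrt\theta)$.

By Lemma \ref{lprof}, $\theta'/\theta\le(1+C\eps)\re m$. The logarithmic derivative of
$|\dot n|\theta^{-5/8}$ is thus at least $\re m/4\gtrsim\mu$. Lemma \ref{lgas} and \eqref{fact} now
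yield $|\tilde X|_x\lesssim\eps\varpi|\dot n|/\sqrt\theta$. Since $\tilde T=c_e\tilde X_3$, and since
$\theta'/\sqrt\theta\lesssim\sqrt\eps\,\ell$, we obtain:
\begin{equation}
\label{ef}
|f_1|+|f_2|\lesssim\frac{\eps\varpi|\dot n|}{\sqrt\theta}\,,\qquad
|\tilde T|+|H|\lesssim\sqrt\eps\,\varpi|\dot n|\,,\qquad
|\mathcal R|\lesssim\sqrt\eps\,\ell\varpi|\dot n|\,.
\end{equation}
By \eqref{epsi}, \eqref{diff} and \eqref{fact}, the sum in \eqref{boot} is
$O(\sqrt\eps\,\varpi)$. For small $\eps$ this improves \eqref{boot}, so all these bounds hold on
$[x_0,0]$. We normalize by $\dot n(0)=1$, and let $x_0\to-\infty$ along a subsequence. The limit is a
solution that decays exponentially at $-\infty$.

\underline{Step 4}: by Step 1, every $L^2$ solution of the homogeneous system is a multiple of this
one. At $0^-$ it satisfies the first bound in \eqref{ef}, and $\dot q=-m^\flat\dot n$,
$c_e\dot\theta=t^\flat\dot n$, with $|m^\flat-m|+|t^\flat-t|\lesssim\sqrt\eps\,\varpi$. We now add back
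$(\sigma/\lambda)(U',q',n')$. Since $c_e\theta'=-q'=m_0n'$, the solution of \eqref{eig} satisfies at
$0^-$:
\[
\dot q=-m^\flat\dot n+\frac\sigma\lambda\,n'\,(m^\flat-m_0)\,,\qquad
c_e\dot\theta=t^\flat\dot n-\frac\sigma\lambda\,n'\,(t^\flat-m_0)\,,\qquad
f\lesssim\frac{\eps\varpi}{\sqrt{\theta_l}}\,\Big|\dot n-\frac\sigma\lambda\,n'\Big|\,.
\]
Proposition \ref{p1} follows, with the values of $m$ and $t$ at $x=0$, from Lemma \ref{lric} and Lemma
\ref{lprof} (iii).

\section{The relaxation zone}
\label{sec4}

In this section $x>0$, and $\tau_0,R_0$ denote the values at $0^-$. In the unknowns
$\hat I^\pm=\hat n\pm\hat q$, the last three equations of \eqref{lag} become:
\begin{equation}
\label{two}
T'+\lambda\rho T=\frac12\sum_\pm(\hat I^\pm-k^\pm T)-p\hat u'+S^0\,,\qquad
\pm(\hat I^\pm)'=k^\pm T-\hat I^\pm+S^\pm\,,
\end{equation}
where, thanks to Lemma \ref{lprof},
\[
k^\pm=\frac{5B-I^\pm}{c\theta}\approx\kappa_+\,,\qquad
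|S^\pm|\lesssim\hk\,\omega|\hat p|\,,\qquad |S^0|\lesssim\omega\,(|\hat p|+|J|)\,.
\]
The positivity of $k^\pm$ is the reason for using the mass coordinate. It allows us to weight the
energy by a positive stationary supersolution, as in the general relative entropy method of
\cite{MMP}.

\subsection{Construction of the weights}

We write $k^\pm=k\pm k_1$, with $k=(5B-n)/(c\theta)$ and $k_1=-q/(c\theta)$. Since
$k'=((15B+n)\theta'/\theta-n')/(c\theta)$ and $c\theta\gtrsim1$, we have
\[
k(+\infty)=\kappa_+\,,\qquad 0\le-k'\lesssim L\omega\,,\qquad 0\le k_1\lesssim\omega/L\,.
\]
We also set $g=1-\frac12e^{-r_0Lx}$, so that $g'\approx\omega$.

\begin{lemm}
\label{lw}
There exist functions $\chi\approx1$ and $N^\pm\approx\kappa_+$ such that:
\begin{gather*}
\chi'=\frac12\sum_\pm(N^\pm-k^\pm\chi)+g'\,,\qquad \pm(N^\pm)'=k^\pm\chi-N^\pm\,,\\
\chi(0)\ge\tau_0N^-(0)+1/4\,,\qquad N^+(0)\ge R_0N^-(0)\,.
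\end{gather*}
Moreover, with $N=(N^++N^-)/2$, one has $|\chi'|+|N-k\chi|+L|N^+-N^-|\lesssim\omega$.
\end{lemm}

\begin{proof}
For $\alpha\ge0$, we solve
\[
-\chi''-k\chi'+(1+k_1-k')\,\chi=g-g''\,,\qquad \chi(0)=\alpha\,,\quad\chi(+\infty)=1\,.
\]
The operator on the left obeys the maximum principle, and it maps $e^{-r_0Lx}$ to a function larger
than $r_0L\omega/4$. Hence $1\pm C(1+\alpha)e^{-r_0Lx}$ are barriers, and there is a unique solution. It
satisfies $|\chi-1|\lesssim(1+\alpha)\omega/L$, and $\chi\ge0$ because $g-g''>0$. We define
\[
N=\chi'+k\chi-g'\,,\qquad N^\pm=N\pm(g-\chi)\,.
\]
Then $N'=(1+k_1)\chi-g$, and the differential equations of the lemma hold. As $N'$ is integrable,
$N$ converges, necessarily to $\kappa_+$. Consequently
$N^-(x)=\int_x^\infty e^{x-z}(k^-\chi)(z)\,dz$.

This formula shows that $N^-(0)=A_0+A_1\alpha$, with $0\le A_0\lesssim\kappa_+$ and $A_1\ge0$. We also
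have $A_1<1$. Indeed $\partial_\alpha\chi>0$, so $\partial_\alpha N$ increases to zero and is negative,
while $A_1=\partial_\alpha N(0)+1$. Since $\tau_0\le1/2$ and $\tau_0\kappa_+\lesssim1$, the equation
\[
\alpha=\tau_0N^-(0)+1/2-\hk/4
\]
has a solution $\alpha\in[1/4,C]$. For this value, $N^+(0)=R_0N^-(0)+\hk/2$.

We now have $\chi\lesssim1$ and $|N-\kappa_+|\lesssim\omega/L^2$, which gives the last assertion of the
lemma. If $\kappa_+$ is large, then $\chi'+k\chi\ge\kappa_+/2$. In all cases $\chi'+(1+k)\chi\ge1/2$. Thus
$\chi\approx1$, and $N^-\approx\kappa_+$. Finally $N^+(0)\approx\kappa_+$, because $R_0\ge1/2$ when
$\kappa_+$ is large, and the equation for $N^+$ propagates this bound.
\end{proof}

\subsection{Proof of Proposition \ref{p2}}

We define $\xi^\pm=T/\chi-\hat I^\pm/N^\pm$, $|\xi|=|\xi^+|+|\xi^-|$, and
\[
\mathcal G=\int_0^\infty\big(\omega|T|^2+\kappa_+|\xi|^2+\re\lambda\,\rho|T|^2\big)\,dx\,,\qquad
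F^2=\mathcal G+\frac{|\hat n(0)|^2}{L\kappa_+}+\cI^2\,.
\]
The quantity $F$ has the properties announced in Section \ref{sec2}. We introduce the fluxes
\[
\mathcal F=\frac{|T|^2}{2\chi}+\frac{|\hat I^+|^2}{4N^+}-\frac{|\hat I^-|^2}{4N^-}\,,\qquad
\mathcal A=\frac{\theta|\nu|^2+|\hat u|^2}2+\re(\hat p\,\bar{\hat u})\,.
\]

\underline{Step 1}: the equations \eqref{two} and Lemma \ref{lw} give:
\[
\mathcal F'+\frac14\sum_\pm(N^\pm+k^\pm\chi)|\xi^\pm|^2+\frac{g'|T|^2}{2\chi^2}
+\re\lambda\,\frac{\rho|T|^2}\chi
=\re\Big((S^0-p\hat u')\frac{\bar T}\chi+\sum_\pm S^\pm\frac{\bar{\hat I}^\pm}{2N^\pm}\Big)\,.
\]
Multiplying the first two equations of \eqref{lag} by $p\bar\nu$ and $\bar{\hat u}$, we also get:
\[
\mathcal A'+\re\lambda\,(p|\nu|^2+\rho|\hat u|^2)=\re\frac{p\hat u'\,\bar T}{c\theta}
+\Big(\frac{\theta'}2-pv'\Big)|\nu|^2-\re\big(Jv'(p\bar\nu+\bar{\hat u})\big)\,.
\]
We multiply this identity by $\phi=c\theta/\chi$, add it to the first one, and integrate. The terms
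that contain $\hat u'$ cancel. To bound the others, we use $\phi\lesssim cs$, $|\phi'|\lesssim cs\,\omega$,
$|v'|+|\theta'|\lesssim\eps\omega$, and
\[
|\nu|\lesssim\frac\eps s|T|+|\hat p|\,,\qquad
cs|\mathcal A|\lesssim\eps|T|^2+cs^{3/2}\Big(|\hat p|^2+\frac{|\hat u|^2}s\Big)\,,\qquad
\hk\frac{|\hat I^\pm|}{N^\pm}\lesssim|T|+\hk|\xi|\,.
\]
Since $\hk^2\omega\le\kappa_+$ and $|J|\lesssim\cI$, the result is:
\begin{equation}
\label{en}
\mathcal G/C\le\mathcal F(0)+C\big(\eps\,\mathcal G+\eps|T(0)|^2+cs^{3/2}P^2+\cI^2+\cI\,\mathcal G^{1/2}\big)\,.
\end{equation}

\underline{Step 2}: by Proposition \ref{p1} and \eqref{jump}, the traces at $0^+$ satisfy
$\hat I^\pm=(1\mp m)\hat n\pm E_1$ and $T=t\hat n+E_2$, with
\[
|E_1|\lesssim\sqrt\eps\,|\hat n|/L+\hk\,\cI\,,\qquad |E_2|\lesssim\sqrt\eps\,|\hat n|/L+\cI\,.
\]
The boundary inequalities of Lemma \ref{lw} and the identity $1-R_0=2\tau_0$ yield:
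\[
\frac{|t|^2}{2\chi}+\frac{|1-m|^2}{4N^+}-\frac{|1+m|^2}{4N^-}
\le|1+m|^2\,\frac{\tau_0}{2N^-}\Big(\frac{\tau_0N^-}\chi-1\Big)\le-\frac1{CL\kappa_+}\,.
\]
As $|m|\lesssim1$ and $|t|\lesssim1/L$, the other terms in $\mathcal F(0)$ are bounded by a multiple of
\[
\frac{|E_1|(|\hat n|+|E_1|)}{\kappa_+}+|E_2|\Big(\frac{|\hat n|}L+|E_2|\Big)
\lesssim\frac{\sqrt\eps\,|\hat n|^2}{L\kappa_+}+\frac{\cI|\hat n|}L+\cI^2\,.
\]
Therefore $\mathcal F(0)\le-|\hat n(0)|^2/(CL\kappa_+)+C\cI^2$. We also have
$|T(0)|\lesssim|\hat n(0)|/L+\cI\lesssim F$. Inserting these two bounds in \eqref{en} proves Proposition
\ref{p2}.

\subsection{Proof of Proposition \ref{p3}}

The energy estimate alone does not control the sound that travels towards the subshock. We isolate
it by means of the left eigenvectors of \eqref{lag} with frozen coefficients. Let
\[
D=1+\kappa_+|\lambda|+\frac{|\lambda|^2}s\,,\qquad \eta=\frac{|\lambda|}{\sqrt s\,D}\,,\qquad
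\Theta=|T|+\frac{|\hat q|}D+\eta|\hat n|\,.
\]
Then $\eta\le1/2$, $\kappa_+\eta\le s^{-1/2}$ and $\kappa_+|\lambda|\eta^2\le1$. We also set
$Z=\sqrt{p/v}$ and $W_\pm=\hat p\pm Z\hat u$. The function $Z$ increases, and
$Z\approx Z-1\approx s^{-1/2}$.

\underline{Step 1: the acoustic roots.} Let $\lambda_0=\pm i|\lambda|$, with
$\im\lambda_0\im\lambda\ge0$, so that $|\lambda-\lambda_0|\le2\re\lambda$. We consider the equation
\begin{equation}
\label{disp}
z^2=Z^2\Big(1+\frac1{c_*}\Big)\,,\qquad c_*=c-\frac{bK}{z(1-K^2)}\,,\qquad K=\frac{\lambda_0}{v(z-1)}\,,
\end{equation}
where $p,b,Z$ are viewed as analytic functions of $v$. Let $v$ vary in a complex disc of radius $r_1s$
around a value of the profile, and let $|z\mp Z|\le r_1|Z|$. If $r_1$ is small in terms of $M_0$, then
$K$ and $c-c_*$ lie in a narrow sector around the imaginary axis. Hence
\begin{equation}
\label{cst}
|K|\approx|\lambda|/\sqrt s\,,\qquad |c_*|\gtrsim c\,,\qquad |c_*(1-K^2)|\approx cD\,.
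\end{equation}
By Rouch\'e's theorem, \eqref{disp} has two roots $z=\pm Z(1+O(\eps))$, which are analytic in $v$. For real
$v$, the numbers $c-c_*$, $1/c_*$ and $z^2$ have imaginary parts of the same sign as $\im\lambda_0$. So
$\im z$ has the sign of $\re z\,\im\lambda_0$, and:
\begin{equation}
\label{sign}
{\rm sgn}(\re z)\,\re\frac\lambda{z-1}\gtrsim\sqrt s\,\re\lambda\,.
\end{equation}
To each root we associate $\alpha=-1/(vzc_*)$ and
\[
w=\hat u+\hat p-\frac{Z^2}z(\hat u-\hat v)+\alpha\Big(T+p\hat u+\frac{\hat q-K\hat n}{1-K^2}\Big)\,.
\]
We call it $w_-$ when $\re z>0$, and $w_+$ when $\re z<0$. We let
$S=\sup_{x>0}\max(|w_+|,|w_-|)$, which is finite. By \eqref{cst}, the coefficients $\alpha$,
$\alpha/(1-K^2)$ and $\alpha K/(1-K^2)$ are $O(\eps s^{-1/2})$ times $1$, $1/D$ and $\eta$ respectively.
Using \eqref{disp} and $Z^2\hat v=\hat\theta/v-\hat p$, we get:
\begin{equation}
\label{wW}
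\begin{split}
w&=(1-1/z)(\hat p-z\hat u)+O(\eps s^{-1/2}\Theta)\,,\\
w_\pm&=(1\pm1/Z)\,W_\pm+O\big(\eps|W_+|+\eps|W_-|+\eps s^{-1/2}\Theta\big)\,.
\end{split}
\end{equation}
In particular $|\hat p|+s^{-1/2}|\hat u|\lesssim S+\eps s^{-1/2}\Theta$.

\underline{Step 2: the thermal variables.} We claim that
\begin{equation}
\label{Th}
\|\Theta\|\lesssim s^{-1/4}F+S\,.
\end{equation}
The definition of $\xi^\pm$ and Lemma \ref{lw} give:
\begin{equation}
\label{nq}
\hat n=NT/\chi+O(\kappa_+|\xi|)\,,\qquad |\hat q|\lesssim(\omega/L)|T|+\kappa_+|\xi|\,.
\end{equation}
By \eqref{two}, $|\hat n'|+|\hat q'|\lesssim\omega(|T|+|\hat p|)+\kappa_+|\xi|$, and therefore
\begin{equation}
\label{osc}
|\hat n(x)-\hat n(0)|+|\hat q(x)-\hat q(0)|\lesssim\big(1+(\kappa_+x)^{1/2}\big)F\,.
\end{equation}
We know that $\|T\|\lesssim F$ and $|\hat n(0)|\le LF$. Proposition \ref{p1} gives
$|\hat q(0)|\lesssim(1+L|m|)F\lesssim D^{1/2}F$. So it only remains to bound $\eta|\hat n(0)|$, and we may
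assume $L\eta>1$. Then $\kappa_+\ge1$ and $\kappa_+\eta\ge1/2$.

Let $\langle\varphi\rangle=\eta\int_0^\infty e^{-\eta x}\varphi\,dx$. We have
$\langle|\xi|\rangle\lesssim(\eta/\kappa_+)^{1/2}F$, so \eqref{nq} and \eqref{osc} yield:
\begin{gather*}
\langle\rho T\rangle=\hat n(0)\langle\rho\chi/N\rangle+O\big(s^{-1}(\kappa_+\eta)^{-1/2}F\big)\,,\qquad
\langle\rho\chi/N\rangle\approx(s\kappa_+)^{-1}\,,\\
\langle|T|\rangle\lesssim F\,,\qquad \langle|\hat q|\rangle\lesssim s^{-1/4}F\,,\qquad
\eta\langle|\hat n|\rangle\lesssim s^{-1/2}F\,.
\end{gather*}
By Step 1, $\langle|\hat u|\rangle\lesssim S+\eps\langle\Theta\rangle\lesssim S+F$. The energy flux
$G=T+p\hat u+\hat q$ satisfies
\begin{equation}
\label{eG}
G'+\lambda\rho T=-v'(\hat u+\hat p)-cJ\theta'\,,
\end{equation}
whence $|\lambda|\,|\langle\rho T\rangle|\lesssim\eta\,(|G(0)|+\langle|G|\rangle+F)$. Since
$s\kappa_+\eta^2/|\lambda|\le1/D$, we conclude that
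\[
\eta|\hat n(0)|\lesssim(\kappa_+\eta)^{1/2}F+D^{-1}\big(D^{1/2}F+s^{-1/4}F+S\big)\,.
\]
This proves \eqref{Th}.

\underline{Step 3: the equation for $w$.} We differentiate $w$ with the help of \eqref{lag} and
\eqref{eG}. The coefficients of $w$ have been chosen so that $w'=Kw$ when $\lambda=\lambda_0$ and the
profile is constant. In general there are three more contributions.

The first one is
\[
(\lambda-\lambda_0)\,\rho\,\Big(-\frac{Z^2}z\hat v-\hat u-\alpha T\Big)
=(\lambda-\lambda_0)\,\rho\,\Big(\frac w{z-1}+O(\eps\Psi)\Big)\,,\qquad \Psi:=s^{-1/2}|T|+\Theta\,,
\]
where we have used \eqref{wW}. By \eqref{nq},
$\Psi\lesssim s^{-1/2}|T|+\kappa_+(D^{-1}+\eta)|\xi|$. As $\kappa_+|\lambda|(D^{-2}+\eta^2)\le2$, this gives
\begin{equation}
\label{Psi}
\re\lambda\int_0^\infty\rho\,\Psi^2\,dx\lesssim F^2/s\,.
\end{equation}
The second one comes from the terms of \eqref{lag} and \eqref{eG} that contain a derivative of the
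profile. It is $O(\eps s^{-1/2}\omega\,\Xi)$, where $\Xi=\Theta+|\hat p|+|\hat u|+|J|$.

The third one comes from the derivatives of the coefficients of $w$. We have $Z^2/z=\pm Z+O(\eps s^{-1/2})$
and $|v'|/s\lesssim\omega$. By Cauchy's inequalities, this contribution is therefore
$\mp Z'(\hat u-\hat v)+O(\eps s^{-1/2}\omega\,\Xi)$. Moreover $\hat u-\hat v=\hat u+\hat p/Z^2-\hat\theta/p$.
Summing up:
\[
\Big|w'-\frac{\lambda\rho}{z-1}\,w\Big|\le\frac{Z'}Z\Big(1+\frac1Z\Big)\max_\pm|W_\pm|
+C\eps s^{-1/2}\omega\,\Xi+C\eps\re\lambda\,\rho\,\Psi\,.
\]

\underline{Step 4: conclusion.} In view of \eqref{sign}, we integrate the equation for $w_-$ from $+\infty$,
and the equation for $w_+$ from $0$. By \eqref{Psi} and the Cauchy--Schwarz inequality, the last term
contributes $O(\eps s^{-3/4}F)$. With \eqref{Th} and $Z'/Z\lesssim\omega$, we obtain:
\[
\sup|w_-|\le\mathcal KS+C\mathcal E\,,\qquad \sup|w_+|\le|w_+(0)|+\mathcal KS+C\mathcal E\,,\qquad
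\mathcal E:=\eps s^{-3/4}F+\sqrt\eps\,S\,.
\]
Here
\[
\mathcal K=\big(1+O(\sqrt s)\big)\log\frac{Z(+\infty)}{Z(0)}\,,\qquad
\log\frac{Z(+\infty)}{Z(0)}\le\frac12\log\Big(1+\frac\eps s\Big)+C\eps\,.
\]
At $x=0^+$, the last identity in \eqref{alg} reads
\[
\Big(\frac1{2p}+\frac1Z\Big)W_++\Big(\frac1{2p}-\frac1Z\Big)W_-=f_2+\frac{\hat\theta}p\,.
\]
Since $f_2$ is continuous, $|W_+(0)|\le|W_-(0)|+C(f+\eps F)$. By \eqref{wW}, this gives
$|w_+(0)|\le(1+C\sqrt s)\,|w_-(0)|+C(f+\mathcal E)$. Altogether:
\[
S\le\big(1+C\sqrt s\big)\Big(\log\Big(1+\frac\eps s\Big)+C\eps\Big)S+C(f+\mathcal E)\,.
\]
If $s\ge\sqrt\eps$, the factor in front of $S$ is $O(\sqrt\eps)$. If $\eps<s\le\sqrt\eps$, it is at most
$\log2+O(\eps^{1/4})$. In both cases it is less than $3/4$ for small $\eps$, so that
$S\lesssim f+\eps s^{-3/4}F$. Finally $P\lesssim S+\eps s^{-1/2}\|\Theta\|$ by Step 1, and \eqref{Th} completes
the proof of Proposition \ref{p3}.

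\appendix
\section{The linearized equations in the mass coordinate}
\label{app}

Consider a solution of \eqref{sys} with a shock at $x=x_s(t)$. Let $y=\int_{x_s(t)}^x\rho$, and let $j(t)$ be
the mass flux through the shock. With $D_t=\partial_t+j\,\partial_y$, the equations behind the shock read:
\[
D_tv=u_y\,,\quad D_tu+p_y=0\,,\quad c\,D_t\theta+pu_y+q_y=0\,,\quad q_y=v\,(\beta\theta^4-n)\,,\quad n_y=-vq\,.
\]
We linearize about the profile, for which $j=1$. The perturbation of $j$ is $Je^{\lambda t}$. Returning to the
variable $x$ of the profile, with $\partial_y=v\,\partial_x$, we find \eqref{lag}. The perturbations at fixed $y$
and at fixed $x-x_s$ are related, for each unknown $\varphi$, by
\[
\hat\varphi=\dot\varphi+\zeta\,\varphi'\,,\qquad \zeta(x)=-v(x)\int_0^x\dot\rho=\int_0^x\nu\,.
\]
Thus the two descriptions are equivalent, and they agree at $x=0^+$. The first equation of \eqref{eig} gives
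$\lambda\int_0^x\dot\rho=J+\sigma\rho(x)-f_1(x)$, so $\zeta$ is bounded. Since the derivatives of the profile decay
exponentially, the perturbations $\hat\varphi$ belong to $L^2$ and tend to zero at $+\infty$.

\end{document}
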